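\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\D{\mathcal{D}}
\def\E{\mathcal{E}}\def\J{\mathcal{J}}\def\M{\mathcal{M}}\def\Z{\mathcal{Z}}
\def\lrar{\longrightarrow}
\def\op{\mathrm{op}}\def\adj{\mathrm{adj}}\def\rH{\mathrm{H}}\def\rh{\mathrm{h}}
\DeclareMathOperator{\ho}{ho}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Lift}{Lift}\DeclareMathOperator{\Coc}{Cocone}
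\DeclareMathOperator{\Ret}{Ret}\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\colim}{colim}

\title{On the rigidity of homotopy $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passing from an $(\infty,n)$-category to its homotopy $n$-category discards an infinite sequence of $k$-invariants. We prove that for $n\geq 2$, presentable $(\infty,n)$-categories in which objects can be glued along morphisms are nevertheless determined by their homotopy $n$-categories: every equivalence lifts, uniquely up to homotopy. Examples include the $(\infty,2)$-categories of dg categories and of stable $\infty$-categories, and their higher analogues. Furthermore, any functor from such a homotopy $n$-category to any other homotopy $n$-category lifts over every small subcategory, and lifts globally under a countability or accessibility condition.
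\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A homotopy commutative diagram of spaces need not come from a homotopy coherent one. The same problem arises in every categorical dimension. An $(\infty,n)$-category $\E$ has a homotopy $n$-category $\ho_n\E=\ho_{(n,n)}\E$, in which each space of $n$-morphisms is replaced by its set of components. Given a functor $\varphi$ between homotopy $n$-categories, one can ask for a lift
\begin{equation}\label{d:lift}\vcenter{\xymatrix{
\D\ar@{..>}[r]\ar[d] & \E\ar[d]\\
\ho_n\D\ar[r]_-{\varphi} & \ho_n\E.
}}\end{equation}
Harpaz, Nuiten and Prasma \cite{HNP20}, extending work of Dwyer--Kan--Smith \cite{DKS86} and confirming a claim of Lurie \cite[\S 3.5]{Lur09b}, showed that the functors $\ho_{(n+a,n)}\E\to\ho_{(n+a-1,n)}\E$ are classified by $k$-invariants for $a\geq 2$. After a first nonabelian step, the problem \eqref{d:lift} therefore meets an infinite sequence of obstructions in the Quillen cohomology groups $\rH^{a+1}_{\mathcal Q}(\D;\pi_a\E)$. One would like to know for which $\D$ they all vanish, so that higher coherence is automatic.

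For $n=1$ this is rare. Inequivalent stable presentable $\infty$-categories can have equivalent homotopy categories \cite{DS09}, and exact functors between derived categories of smooth projective varieties can fail to lift \cite{RVN19}. Positive results, such as those of Schwede \cite{Sch07} and Lunts--Orlov \cite{LO10}, depend on special features of the categories involved. For $n=2$, the basic known case is the walking adjunction \cite{RV16,HNP19}. The aim of this paper is to show that for $n\geq 2$ there is a general theorem, which covers many of the large higher categories in common use:

\begin{thm}[informal]
Let $n\geq 2$. If the objects of an $(\infty,n)$-category $\D$ can be glued along its $1$-morphisms, then up to issues of size, every functor $\ho_n\D\to\ho_n\E$ has a lift $\D\to\E$, which is unique up to homotopy. In particular, $\D$ is determined by $\ho_n\D$.
\end{thm}

To state the hypothesis, write $\iota_k\D$ for the $(\infty,k)$-category underlying $\D$. The $0$-fold mapping category of $\D$ is $\D$ itself, and its $(k+1)$-fold mapping categories are the mapping categories of the $k$-fold ones.

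\begin{defn}\label{d:gluing}
An $(\infty,n)$-category $\D$ \textbf{has cylinders} if for each $k$-fold mapping category $\M$ with $0\leq k\leq n-2$, the $(\infty,2)$-category $\iota_2\M$ has tensors with all the posets $[m]$. It \textbf{admits gluing} if in addition:
\begin{enumerate}
\item each mapping $\infty$-category of $\iota_2\D$ has an initial object, and these are preserved by composition on either side;
\item each diagram in $\iota_2\D$ indexed by a small poset has a lax colimit.
\end{enumerate}
If (2) is only required for finite posets, we say that $\D$ \textbf{admits finite gluing}.
\end{defn}

The $(\infty,2)$-categories of presentable $\infty$-categories, of small stable $\infty$-categories and of dg categories up to Morita equivalence admit gluing. So do all lax semiadditive $(\infty,2)$-categories \cite{CDW24} and all $\kappa$-compactly generated $(\infty,n)$-categories \cite{Aok25}. Smooth and proper dg categories over a field admit finite gluing (see Section \ref{s:examples}). Our main result is the following. It places no exactness condition on $\varphi$ or on $\E$.

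\begin{thm}\label{t:main}
Let $n\geq 2$, let $\D$ and $\E$ be $(\infty,n)$-categories and let $\varphi\colon\ho_n\D\to\ho_n\E$ be any functor.
\begin{enumerate}
\item If $\D$ admits finite gluing and $\iota_1\D$ is countable, then the space of lifts \eqref{d:lift} is $(n-1)$-connected. In particular, it is nonempty and connected.
\end{enumerate}
In the remaining statements, suppose that $\D$ admits gluing.
\begin{enumerate}\setcounter{enumi}{1}
\item For every functor $\C\to\D$ with $\C$ small, $\varphi$ has a lift over $\C$. Restriction from lifts over $\D$ to lifts over $\C$ factors through an $n$-connected space.
\item If $\iota_1\D$ is accessible and $\varphi$ is accessible (Definition \ref{d:accessible}), then the space of lifts \eqref{d:lift} is $n$-connected. In particular, two accessible functors $\D\to\E$ that agree on homotopy $n$-categories are equivalent.
\item Suppose that the cardinal $\Omega$ bounding the small sets is weakly compact, that $\iota_1\D$ has size at most $\Omega$, and that the spaces of $n$-morphisms between parallel $(n-1)$-morphisms of $\E$ are small. Then the space of lifts \eqref{d:lift} is $n$-connected for every $\varphi$.
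\end{enumerate}
\end{thm}

We do not know whether weak compactness is needed in (4); it is used nowhere else. Call $\D$ \textbf{presentable} if $\iota_2\D$ underlies a module over the $\infty$-category of small $\infty$-categories in $\mathrm{Pr}^{\mathrm L}$.

\begin{thm}[see Theorem \ref{t:rigid}]\label{t:rigid-intro}
Let $n\geq 2$ and let $\D$ and $\E$ be presentable $(\infty,n)$-categories that admit gluing. Then every equivalence $\ho_n\D\simeq\ho_n\E$ lifts to an equivalence $\D\simeq\E$, and
$$\tau_{\leq n}\Aut(\D)\simeq\Aut(\ho_n\D).$$
The same holds when $n=2$ and $\D$ and $\E$ are $(\infty,2)$-topoi.
\end{thm}

For instance, an $\mathbb E_2$-ring $R$ is determined by the ordinary bicategory of $R$-linear stable $\infty$-categories and its object $\Perf(R)$ (Corollary \ref{c:rings}). Another consequence is that positive degree Quillen cohomology classes of an $(\infty,n)$-category with gluing, with coefficients in any local system, vanish on all small subcategories (Corollary \ref{c:quillen}).

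The proof has two parts. The main one concerns a diagram $X$ indexed by a poset. The maps $i_p\colon X_p\to z$ into its lax colimit have right adjoints $r_p$, and the transition map $X_p\to X_q$ is recovered as $r_qi_p$. An arbitrary functor need not preserve the lax colimit, but it does preserve these adjunctions. We show that, as a result, lifting the entire cocone amounts to lifting the single object $z$. The other part reduces the general problem to posets. Every $\infty$-category is a localization of a poset, and in the presence of cylinders, $\D$ is obtained from $\iota_1\D$ by forcing certain retractions to be adjunctions. Both operations impose conditions that can be checked in the homotopy $n$-category.

Several ingredients have earlier sources. The behaviour of lax colimits in locally cocomplete bicategories goes back to Street \cite{Str81}, and was extended to $(\infty,2)$-categories by Christ--Dyckerhoff--Walde \cite{CDW24}. That a stratification determines its gluing diagram coherently is the theme of \cite{AMR24}. Power \cite{Pow11} studied the uniqueness of enrichments of functors between strict $2$-categories, which is the antecedent of Section \ref{s:cylinders}. The closest earlier results in spirit are those of Arlin \cite{Arl20} and Kaledin \cite{Kal24}, who recover an $\infty$-category from the homotopy categories of all of its diagram categories. There the coherent diagrams are supplied as additional data, in both source and target, whereas here only $\ho_n\D$ and $\ho_n\E$ are given.

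\subsection*{Outline}
Section \ref{s:recollections} introduces a class of functors, the adjoint localizations, along which lifts extend uniquely. In Section \ref{s:cylinders} we show that $\iota_1\D\to\D$ belongs to this class when $\D$ has cylinders. Section \ref{s:cocones} treats diagrams indexed by posets. We prove Theorem \ref{t:main} in Section \ref{s:lifting}, and Section \ref{s:rigidity} contains Theorem \ref{t:rigid-intro}, the examples and the applications.

\subsection*{Conventions}
We fix $n\geq 2$ and an inaccessible cardinal $\Omega$, and \textbf{small} means of size less than $\Omega$. The size of an $\infty$-category is the least number of simplices in a quasicategory representing it. We write $\Cat_n$ for the $\infty$-category of $(\infty,n)$-categories in a sufficiently large universe, defined by iterated enrichment \cite{GH15}. It is compactly generated and Cartesian closed, and the inclusions $\Cat_k\subseteq\Cat_n$ preserve limits and colimits. Filtered colimits commute with the functors $\iota_k$ and with the formation of mapping categories. A space is \textbf{$n$-connected} if its $n$-truncation is contractible.

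\section{Recollections on homotopy categories and adjunctions}\label{s:recollections}

\subsection{Homotopy $n$-categories}
The functor $\E\to\ho_n\E$ is essentially surjective, and on mapping categories it is given by $\E(x,y)\to\ho_{n-1}\E(x,y)$. By induction, it induces $n$-truncation on spaces of objects, $(n-1)$-truncation on the mapping spaces of $\iota_1\E$, and $(n-2)$-truncation on the spaces of $2$-morphisms between two given $1$-morphisms. In particular, it induces an equivalence on the \textbf{homotopy $2$-category}
$$\rh\E:=\ho_2(\iota_2\E).$$
For an $(\infty,n)$-category $\C$ equipped with a functor to $\ho_n\E$, we put
$$\Lift(\C):=\Map_{/\ho_n\E}(\C,\E).$$
This construction sends colimits to limits. We identify functors $\ho_n\D\to\ho_n\E$ with functors $\D\to\ho_n\E$, so that $\Lift(\D)$ is the space of lifts \eqref{d:lift}.

\subsection{Adjoint localizations}
A \textbf{retraction} in an $(\infty,2)$-category $\E$ consists of maps $s\colon x\to y$ and $r\colon y\to x$ and an equivalence $\eta\colon\id_x\simeq rs$. Retractions are classified by a finite $\infty$-category $\Ret$. We call a retraction \textbf{adjoint} if $\eta$ is the unit of an adjunction $s\dashv r$ in $\rh\E$. Equivalently, for all $a\colon w\to x$ and $b\colon w\to y$, the map
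\begin{equation}\label{e:adjoint}
\Map_{\E(w,y)}(sa,b)\lrar\Map_{\E(w,x)}(a,rb)
\end{equation}
is an equivalence. Indeed, $\E(w,-)$ preserves adjunctions, and conversely, bijectivity on $\pi_0$ is the usual criterion for a unit in a bicategory. Adjoint retractions are preserved by all functors, and also by passage to $\E^{\op}$, which exchanges the roles of $s$ and $r$.

\begin{rem}\label{r:pointwise}
By \eqref{e:adjoint}, a retraction in a limit of $(\infty,2)$-categories is adjoint if all of its components are. Likewise, a retraction in $\Fun([1],\E)$ is adjoint if its values at $0$ and $1$ are: the mapping categories of $\Fun([1],\E)$ are the pullbacks $\E(w_0,x_0)\times_{\E(w_0,x_1)}\E(w_1,x_1)$, so that \eqref{e:adjoint} is a pullback of three equivalences.
\end{rem}

The subfunctor of $\Map(\Ret,-)$ on the adjoint retractions thus preserves limits. It also preserves filtered colimits, since a counit and two triangle identities can be found at some stage of such a colimit. It is therefore corepresented by a compact $(\infty,2)$-category \cite[Proposition 5.5.2.7]{Lur09}, which comes with a map
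$$\rho\colon\Ret\lrar\Ret^{\adj}.$$
A functor is right orthogonal to $\rho$ exactly when it detects adjoint retractions.

Let $\Sigma\A$ be the higher category with two objects $0,1$ and with $\A$ as its only nontrivial mapping category, from $0$ to $1$. The fiber of $\Map(\Sigma\A,\E)$ over a pair of objects $(x,y)$ is $\Map(\A,\E(x,y))$. Hence $\Sigma$ preserves compact objects, and a functor is right orthogonal to $\Sigma f$ if and only if the induced functors on mapping categories are right orthogonal to $f$.

\begin{defn}
Consider the factorization system on $\Cat_n$ generated by $[1]\to[0]$ and the maps $\Sigma^k\rho$ for $0\leq k\leq n-2$ \cite[Proposition 5.5.5.7]{Lur09}. The maps in its left class are called \textbf{adjoint localizations}.
\end{defn}

Every localization of $\infty$-categories is an adjoint localization. Since the generators are maps between compact objects, the right class is closed under filtered colimits.

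\begin{lem}\label{l:orthogonal}
If $\C\to\C'$ is an adjoint localization over $\ho_n\E$, then $\Lift(\C')\to\Lift(\C)$ is an equivalence.
\end{lem}
\begin{proof}
On $k$-fold mapping categories, $\E\to\ho_n\E$ has the form $\M\to\ho_{n-k}\M$. For $k\leq n-2$ this is an equivalence on homotopy $2$-categories, so it detects equivalences and adjoint retractions. Thus $\E\to\ho_n\E$ lies in the right class.
\end{proof}

\section{Higher categories with cylinders}\label{s:cylinders}
In this section we reduce the lifting problem for $\D$ to the one for $\iota_1\D$.

\begin{pro}\label{p:cylinders}
If the $(\infty,n)$-category $\D$ has cylinders, then $\iota_1\D\to\D$ is an adjoint localization.
\end{pro}

We will use a directed version of the singular construction familiar from $\mathbb A^1$-homotopy theory. For a simplicial object $Z$ in $\Cat_1$, write $|Z|=\int^{[m]\in\Delta}[m]\times Z_m$. Let $\sigma\colon Z_0\to Z_m$ be the degeneracy and let $v\colon Z_m\to Z_0$ be induced by the vertex $0\in[m]$.

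\begin{lem}\label{l:realization}
Suppose that for each $m$, the retraction $(\sigma,v)$ is adjoint. Then $Z_0\to|Z|$ is an equivalence.
\end{lem}
\begin{proof}
The coend has a skeletal filtration \cite{RV14} with $\sk_0=Z_0$. The map $\sk_{m-1}\to\sk_m$ is a cobase change of the pushout-product of $\partial\Delta^m\to\Delta^m$ with the latching map $L_m\to Z_m$. Here $L_m$ is the colimit of the $Z_l$ over all surjections $[m]\to[l]$ with $l<m$. It suffices to show that for $m\geq 1$, every functor $\sk_{m-1}\to B$ has a contractible space of extensions to $\sk_m$. This is the space of fillers in a square
$$\xymatrix{
\partial\Delta^m\ar[r]\ar[d] & \Fun(Z_m,B)\ar[d]^{\pi}\\
\Delta^m\ar[r]\ar@{..>}[ru] & \Fun(L_m,B).
}$$
If $f\colon Z_0\to B$ is the restriction of the given functor, then the vertex $0$ is sent to $fv$.

We claim that $\pi$ induces an equivalence $\Map(fv,g)\to\Map(\pi(fv),\pi(g))$ for every $g\colon Z_m\to B$. Let $[m]\to[l]$ be any surjection, possibly the identity. It preserves the vertex $0$, so the restriction of $fv$ to $Z_l$ is again $fv$. The adjunction $\sigma\dashv v$ gives an adjunction $v^*\dashv\sigma^*$ with invertible unit, so that restriction
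$$\Map_{\Fun(Z_l,B)}(fv,g|_{Z_l})\lrar\Map_{\Fun(Z_0,B)}(f,g|_{Z_0})$$
is an equivalence. The spaces on the left therefore form an essentially constant diagram. The category indexing $L_m$ has the initial object $[m]\to[0]$, so it is weakly contractible, and the claim follows by passing to the limit.

The claim says that the functor
$$\Fun(Z_m,B)_{fv/}\lrar\Fun(Z_m,B)\times_{\Fun(L_m,B)}\Fun(L_m,B)_{\pi(fv)/}$$
is an equivalence. Fillers in the square above correspond to solutions of a lifting problem of $\partial\Delta^{m-1}\to\Delta^{m-1}$ against this functor, so they form a contractible space.
\end{proof}

\begin{lem}\label{l:two}
Let $\A$ be an $(\infty,2)$-category having tensors with all $[m]$. Then $j\colon\iota_1\A\to\A$ is a cobase change of a coproduct of copies of $\rho$.
\end{lem}
\begin{proof}
Put $A=\iota_1\A$. For each $x$ and $m$, the vertex $0$ and the projection give a retraction $x\to[m]\otimes x\to x$, which we call a cylinder retraction. It is adjoint in $\A$, by \eqref{e:adjoint} applied to $\A^{\op}$: the constant diagram functor $\A(x,y)\to\Fun([m],\A(x,y))$ is left adjoint to evaluation at $0$. Attaching a copy of $\rho$ along each cylinder retraction factors $j$ as
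$$A\stackrel{l}{\lrar}\B\stackrel{q}{\lrar}\A.$$
We will show that $q$ is an equivalence.

Write $\PSh(-)$ for the $\infty$-category of enriched presheaves with values in $\infty$-categories. Restriction along a functor $u$ has a left adjoint $u_!$ which preserves representables, and both $u^*$ and $u_!$ preserve colimits and tensors \cite{Hin20,Hin23}. Call $G\in\PSh(A)=\Fun(A^{\op},\Cat_1)$ \textbf{local} if it sends the cylinder retractions to adjoint retractions. By construction, functors out of $\B^{\op}$ are the functors out of $A^{\op}$ with this property. Apply this to the $(\infty,2)$-category of $\infty$-categories and to its arrow category. By Remark \ref{r:pointwise}, we find that $l^*$ is fully faithful, with image the local presheaves.

The same is true of $j^*$. To see this, note that $\Delta$ is dense in $\Cat_1$, so that
$$\A(x,y)\simeq\int^{[m]}[m]\times\Map_A([m]\otimes x,y).$$
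Writing a presheaf $G$ as a coend of representables, we obtain
$$(j^*j_!G)(x)\simeq\int^{y\in A}\A(x,y)\times G(y)\simeq\big|G([\bullet]\otimes x)\big|,$$
and the unit $G(x)\to(j^*j_!G)(x)$ is the inclusion of the $0$-skeleton. By Lemma \ref{l:realization}, the unit is an equivalence when $G$ is local. Every presheaf $j^*H$ is local, so the triangle identity shows that $j^*$ inverts the counit. As $j^*$ is conservative, it is fully faithful, with image the local presheaves.

It follows that $q^*\colon\PSh(\A)\to\PSh(\B)$ is an equivalence. Its unit at a representable presheaf is the map $\B(-,y)\to\A(q-,qy)$, so $q$ is fully faithful. It is essentially surjective because $j$ is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cylinders}]
We prove the following by induction on $k$, for all $N\geq k+2$ at once.
\begin{itemize}
\item[$(\ast_k)$] Let $\A$ be an $(\infty,k+2)$-category whose $k$-fold mapping categories have tensors with all $[m]$. Then $f\colon\iota_{k+1}\A\to\A$ is left orthogonal to every functor $\pi\colon\E\to\E'$ in $\Cat_N$ that is right orthogonal to $\Sigma^k\rho$.
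\end{itemize}
Taking $\A=\iota_{k+2}\D$, this shows that each of the maps $\iota_1\D\to\iota_2\D\to\dots\to\D$ is an adjoint localization.

Lemma \ref{l:two} gives $(\ast_0)$, so let $k\geq 1$. The functor $f$ is the identity on the space of objects $O=\iota_0\A$. Orthogonality can be checked on the fiber over each map $O\to\iota_0\E$. After pulling back $\E$ and $\E'$ to $O$, we may thus work in the $\infty$-category of $\Cat_{N-1}$-enriched categorical algebras with space of objects $O$. This is monadic over $\Fun(O\times O,\Cat_{N-1})$, for the free category monad $T$ \cite{GH15}. Explicitly, $TG(x,y)$ is the coproduct over $r\geq 0$ of the colimit of
$$G(x_0,x_1)\times\dots\times G(x_{r-1},x_r)$$
over the space of sequences $(x_0,\dots,x_r)$ from $x$ to $y$. By the bar resolution, it suffices to show that each $T^sf$ is left orthogonal to $\pi$ in $\Fun(O\times O,\Cat_{N-1})$. The values of $\pi$ are right orthogonal to $\Sigma^{k-1}\rho$. It is therefore enough to show that the values of $T^sf$ are left orthogonal to all maps with this property.

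Since products distribute over colimits, these values are iterated colimits of finite products of maps $\iota_k\A(x,y)\to\A(x,y)$. Such a product has the form $\iota_k\M\to\M$, where $\M$ is a finite product of mapping categories of $\A$. The $(k-1)$-fold mapping categories of $\M$ have tensors with all $[m]$, so $(\ast_{k-1})$ applies.
\end{proof}

\section{Exact cocones}\label{s:cocones}
We now turn to diagrams indexed by posets. The notions in this section are $(\infty,2)$-categorical; for an $(\infty,n)$-category $\E$ they refer to $\iota_2\E$.

\subsection{Exact triangles}
For an object $z$ of an $(\infty,2)$-category $\E$, let $\Z_\E(z)\to(\iota_1\E)^{\op}$ be the coCartesian fibration classified by $\E(-,z)$. Its objects are maps $i\colon x\to z$. A morphism from $j\colon y\to z$ to $i\colon x\to z$ is a \textbf{triangle}
$$\big(f\colon x\to y,\ \alpha\colon jf\Rightarrow i\big).$$
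The space of these is the core of the $\infty$-category
\begin{equation}\label{e:comma}
\E(x,y)\times_{\E(x,z)}\E(x,z)_{/i}.
\end{equation}
Let $P$ be a poset and $X\colon P\to\iota_1\E$ a diagram. A \textbf{lax cocone} on $X$ with vertex $z$ is a lift of $X^{\op}$ to $\Z_\E(z)$. It thus has \textbf{legs} $i_p\colon X_p\to z$, and a triangle $(X_{pq},\,i_qX_{pq}\Rightarrow i_p)$ for each $p\leq q$, including $p=q$. It is a \textbf{lax colimit} if for each $w$, composition identifies $\E(z,w)$ with the $\infty$-category of lax cocones on $X$ with vertex $w$. Lax colimits are a special case of weighted colimits \cite{GHN17}.

\begin{defn}
A triangle $(f,\alpha)$ is \textbf{exact} if it is an absolute right lifting of $i$ through $j$: for all $a\colon w\to x$ and $b\colon w\to y$, the map
\begin{equation}\label{e:exact}
\Map(b,fa)\lrar\Map(jb,ia),\qquad\beta\longmapsto\alpha a\circ j\beta
\end{equation}
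is an equivalence. A lax cocone is \textbf{exact} if all of its triangles are. We say that $\E$ \textbf{has exact cocones} if every diagram indexed by a small poset admits an exact lax cocone.
\end{defn}

\begin{lem}\label{l:exact}
Let $\E$ be an $(\infty,n)$-category.
\begin{enumerate}
\item The exact triangles between two given objects of $\Z_\E(z)$ form a union of components of the mapping space, which is empty or contractible.
\item An exact triangle remains exact in $\ho_n\E$ and in $\rh\E$.
\item If $j$ has a right adjoint $r$, then $(f,\alpha)$ is exact if and only if the mate $f\Rightarrow ri$ of $\alpha$ is invertible.
\item If $\E$ is presentable, then a triangle that is exact in $\rh\E$ is exact in $\E$.
\end{enumerate}
\end{lem}
\begin{proof}
Taking $a=\id_x$ shows that an exact triangle is a terminal object of \eqref{e:comma}, which gives (1). For (2), apply a truncation functor to \eqref{e:exact}. In the situation of (3), the target of \eqref{e:exact} is $\Map(b,ria)$ and the map is composition with the mate.

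For (4), let $S$ be a small space and precompose $a$ and $b$ with the projection $S\otimes w\to w$. This applies $\Map(S,-)$ to \eqref{e:exact}. By assumption, the result is bijective on $\pi_0$ for every $S$. As \eqref{e:exact} is a map of small spaces, it is an equivalence by the Yoneda lemma in the homotopy category.
\end{proof}

The following is a variant of the calculus of lax colimits in \cite{Str81,CDW24}. For posets, the only local colimits that it needs are initial objects.

\begin{lem}\label{l:gluing}
Suppose that $\D$ satisfies condition \textup{(1)} of Definition \ref{d:gluing}, and let $z$ be a lax colimit of $X\colon P\to\iota_1\D$. Then each leg $i_q$ has a right adjoint $r_q$, and the mates $X_{pq}\Rightarrow r_qi_p$ are invertible. In particular, the lax colimit cocone is exact.
\end{lem}
\begin{proof}
We may assume that $\D=\iota_2\D$. The $\infty$-category $\D(z,w)$ consists of the sections of the coCartesian fibration over $P^{\op}$ classified by $p\mapsto\D(X_p,w)$, and $i_q^*\colon\D(z,w)\to\D(X_q,w)$ is evaluation at $q$. The fibers have initial objects, and these are preserved by coCartesian transport. Since $P$ is a poset, relative left Kan extension along $\{q\}\subseteq P^{\op}$ only involves diagrams with at most one object. It therefore exists and defines a left adjoint $\Lambda$ to $i_q^*$ \cite[4.3.1.4, 4.3.1.10, 4.3.2.17]{Lur09}. A section is such a Kan extension exactly when it sends $q\to p$ to a coCartesian edge for each $p\leq q$, and takes initial values at all other $p$.

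These conditions are preserved by composition with any map $w\to w'$. Thus $r_q:=\Lambda(\id_{X_q})$ is a left Kan extension of $\id_{X_q}$ along $i_q$ in $\rh\D$, and it is preserved by all $1$-morphisms out of $X_q$. This means that $\id\simeq r_qi_q$ is the unit of an adjunction. The mate $X_{pq}\simeq r_qi_qX_{pq}\Rightarrow r_qi_p$ is the structure map of the section $r_q$ along $q\to p$. It is invertible because this edge is coCartesian.
\end{proof}

\subsection{Lifting cocones}
Let $\Coc_P(\E)$ be the space of pairs of an object $z$ and a functor $P^{\op}\to\Z_\E(z)$. It depends functorially on $\E$, and it maps to $\iota_0\E$ and to $\Map(P,\E)$ by taking the vertex and the underlying diagram. Call a lax cocone in $\ho_n\E$ \textbf{$\E$-exact} if every triangle of $\E$ lying over one of its triangles is exact.

\begin{pro}\label{p:cocone}
Let $c\in\Coc_P(\ho_n\E)$ be $\E$-exact. Then the fiber of $\Coc_P(\E)\to\Coc_P(\ho_n\E)$ over $c$ is $n$-connected.
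\end{pro}
\begin{proof}
Let $z$ be the vertex of $c$. The lifts of $z$ form a fiber of $\iota_0\E\to\tau_{\leq n}\iota_0\E$, which is $n$-connected. It suffices to show that for each such lift $\tilde z$, the space of lifts of $c$ with vertex $\tilde z$ is contractible. This is the space of sections of the left vertical map in the pullback square
$$\xymatrix{
Q\ar[r]\ar[d] & \Z_\E(\tilde z)\ar[d]^{\pi}\\
P^{\op}\ar[r]_-c & \Z_{\ho_n\E}(z).
}$$
We claim that $Q\to P^{\op}$ is an equivalence. Since $\E\to\ho_n\E$ is an equivalence on homotopy $2$-categories, $\pi$ is essentially surjective and is surjective on components of mapping spaces. In particular, $Q\to P^{\op}$ is essentially surjective.

Let $u_p,u_q\in\Z_\E(\tilde z)$ be lifts of $c(p)$ and $c(q)$. If $p\not\leq q$, there are no maps from $u_q$ to $u_p$ in $Q$. If $p\leq q$, the space of such maps is the fiber of
$$\Map(u_q,u_p)\lrar\Map\big(c(q),c(p)\big)$$
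over the triangle $c(q\to p)$. Let $V$ be the component of this triangle and let $U$ be its preimage. Then $U$ is a nonempty union of components which consists of exact triangles, so it is contractible by Lemma \ref{l:exact}(1). By parts (2) and (1) of that lemma, $V$ is contractible as well. The fiber is therefore contractible, and $Q\to P^{\op}$ is fully faithful.
\end{proof}

\section{Lifting functors from the homotopy $n$-category}\label{s:lifting}
We now combine the two previous sections. Throughout, $\D$ is an $(\infty,n)$-category with cylinders, $\varphi\colon\D\to\ho_n\E$ is a functor, and $\kappa$ is either $\omega$ or $\Omega$.

\subsection{Canonical lifts}
\begin{defn}
The functor $\varphi$ is \textbf{$\kappa$-admissible} if every diagram in $\D$ indexed by a poset of size less than $\kappa$ has a lax cocone $c$ such that $\varphi(c)$ is $\E$-exact.
\end{defn}

\begin{lem}\label{l:admissible}
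If $\D$ admits gluing, then every $\varphi$ is $\Omega$-admissible. If $\D$ admits finite gluing, then every $\varphi$ is $\omega$-admissible.
\end{lem}
\begin{proof}
Take for $c$ the lax colimit. The adjunctions and invertible mates of Lemma \ref{l:gluing} are preserved by the induced functor $\rh\D\to\rh(\ho_n\E)\simeq\rh\E$. Now apply Lemma \ref{l:exact}(3).
\end{proof}

Let $\J$ be the $\infty$-category of $\kappa$-compact $\infty$-categories $K$ equipped with a functor to $\iota_1\D$. It is $\kappa$-filtered and $\colim_\J K\simeq\iota_1\D$. For $\kappa=\Omega$, being $\kappa$-compact just means being small.

\begin{pro}\label{p:key}
Suppose that $\varphi$ is $\kappa$-admissible.
\begin{enumerate}
\item There are equivalences $\Lift(\D)\simeq\Lift(\iota_1\D)\simeq\lim_{K\in\J^{\op}}\Lift(K)$.
\item For every $\kappa$-compact $(\infty,n)$-category $\C$ over $\D$, the map $\Lift(\D)\to\Lift(\C)$ factors through the restriction $\Lift(\D)\to\Lift(K)$ for some $K\in\J$.
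\item For every $K\in\J$ there is a map $K\to K'$ in $\J$ such that $\Lift(K')\to\Lift(K)$ factors through an $n$-connected space. In particular, $\Lift(K)$ is nonempty.
\end{enumerate}
\end{pro}
\begin{proof}
Part (1) follows from Proposition \ref{p:cylinders} and Lemma \ref{l:orthogonal}.

Factor each $K\to\D$ functorially as an adjoint localization $K\to K^+$, followed by a map in the right class. Then $\Lift(K^+)\simeq\Lift(K)$. Both classes are closed under filtered colimits, so $\iota_1\D\to\colim_\J K^+\to\D$ is the corresponding factorization of $\iota_1\D\to\D$. Proposition \ref{p:cylinders} now gives
\begin{equation}\label{e:colimit}
\colim_\J K^+\simeq\D.
\end{equation}
Thus $\C\to\D$ factors through some $K^+$, which proves (2).

For (3), choose a possibly large poset $P_\infty$ and a localization $u\colon P_\infty\to\iota_1\D$; this is possible for any $\infty$-category \cite[Tag 02MD]{Ker}. For a full subposet $P$ of size less than $\kappa$, let $K_P\in\J$ be the localization of $P$ at the arrows inverted by $u$. Then $\iota_1\D$ is the $\kappa$-filtered colimit of the $K_P$, so that $K$ maps to one of them in $\J$. We may therefore assume that $K=K_P$, in which case $\Lift(K)\simeq\Lift(P)$.

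Choose a lax cocone $c$ on $u|_P$ such that $\varphi(c)$ is $\E$-exact. The functors $\Map(P,-)$ and $\Coc_P(-)$ preserve $\kappa$-filtered colimits. Indeed, $P$ is $\kappa$-compact, and the formation of $\Z_\E(z)$ commutes with filtered colimits of pairs $(\E,z)$, as one sees on objects and mapping spaces. By \eqref{e:colimit}, there is then a map $K\to K'$ in $\J$ such that $c$ comes from a lax cocone $c'$ on the diagram $P\to K\to(K')^+$. A lift of $\varphi$ over $(K')^+$ carries $c'$ to a lift of $\varphi(c)$. The restriction map therefore factors as
$$\Lift(K')\simeq\Lift\big((K')^+\big)\lrar Y\lrar\Lift(P)\simeq\Lift(K),$$
where $Y$ is the fiber of $\Coc_P(\E)\to\Coc_P(\ho_n\E)$ over $\varphi(c)$. This space is $n$-connected by Proposition \ref{p:cocone}.
\end{proof}

Suppose that $\varphi$ is $\Omega$-admissible. Since $\J$ is filtered, part (3) shows that exactly one component of $\Lift(K)$ meets the image of $\Lift(K')$ for every $K\to K'$. We call its points the \textbf{canonical lifts} of $\varphi$ over $K$. They are preserved by restriction along maps in $\J$, and a lift over all of $\D$ restricts to canonical lifts. In this way $\varphi$ acts on small coherent diagrams, so it makes sense to ask whether it preserves colimits.

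\begin{defn}\label{d:accessible}
An $\Omega$-admissible functor $\varphi$ is \textbf{accessible} if there is a small regular cardinal $\lambda$ with the following property: over every small $\lambda$-filtered colimit cone in $\iota_1\D$, the canonical lift is a colimit cone in $\iota_1\E$.
\end{defn}

This holds whenever $\varphi$ is induced by a functor $\D\to\E$ that is accessible, in the sense that its underlying functor of $\infty$-categories preserves $\lambda$-filtered colimits for some $\lambda$.

\subsection{Passing to the limit}
\begin{lem}\label{l:null}
Let $G$ be a cofiltered diagram of spaces such that each $G_i$ is the target of a transition map that factors through a point. Then $\lim G$ is contractible.
\end{lem}
\begin{proof}
For a space $S$, consider the diagonal maps $d_i\colon S\to\Map(G_i,S)$. Each $d_i$ admits a transition map $d_i\to d_{i'}$ that factors through $\id_S$ in the arrow category. Every lifting problem of $\partial\Delta^k\to\Delta^k$ against $\colim d_i$ comes from some $d_i$, and so has a solution. Thus $S\simeq\colim\Map(G_i,S)$ for all $S$. This says that $G$ is the terminal pro-space, so its limit is a point.
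\end{proof}

\begin{pro}\label{p:accessible}
Suppose that $\iota_1\D$ is accessible and that $\varphi$ is $\Omega$-admissible and accessible. Then $\Lift(\D)$ is $n$-connected.
\end{pro}
\begin{proof}
Enlarging $\lambda$, we may assume that $\iota_1\D$ is $\lambda$-accessible. Let $A_0$ be its subcategory of $\lambda$-compact objects, and let $A$ range over the small full subcategories containing $A_0$. These are cofinal in $\J$. Write $M_A\subseteq\Map(A,\E)$ for the component of the canonical lifts. Each $x\in A$ is the colimit of the $\lambda$-filtered diagram $(A_0)_{/x}$, so a canonical lift $A\to\iota_1\E$ is left Kan extended from $A_0$. Hence all restriction maps $M_A\to M_{A_0}$ are equivalences \cite[Proposition 4.3.2.15]{Lur09}.

Let $F_A$ be the fiber of $M_A\to\Map(A,\ho_n\E)$ over $\varphi|_A$. It is a union of components of $\Lift(A)$ that includes the canonical one, so $\Lift(\D)\simeq\lim F_A$. The space $\Map(A,\ho_n\E)$ is $n$-truncated. Writing $G_A$ for the fiber of $\tau_{\leq n}M_A\to\Map(A,\ho_n\E)$, we obtain a natural pullback square
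$$\xymatrix{
F_A\ar[r]\ar[d] & M_A\ar[d]\\
G_A\ar[r] & \tau_{\leq n}M_A.
}$$
The space $G_A$ is $n$-truncated and the vertical maps have $n$-connected fibers, so $G_A\simeq\tau_{\leq n}F_A$. For $A'$ large enough, $\Lift(A')\to\Lift(A)$ factors through an $n$-connected space, which necessarily maps into the canonical component. It follows that $G_{A'}\to G_A$ factors through a point, and $\lim G_A$ is contractible by Lemma \ref{l:null}. Taking the limit of the squares identifies $\Lift(\D)$ with a fiber of $M_{A_0}\to\tau_{\leq n}M_{A_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:admissible}, we may apply Proposition \ref{p:key}, with $\kappa=\omega$ for (1) and $\kappa=\Omega$ otherwise. Part (2) is then immediate, and part (3) is Proposition \ref{p:accessible}.

For (1), write $\iota_1\D$ as the colimit of a sequence of finite $\infty$-categories $K_i$. This sequence is cofinal in $\J$. After passing to a subsequence, each map $\Lift(K_{i+1})\to\Lift(K_i)$ factors through an $n$-connected space $Y_i$. Then $\Lift(\D)\simeq\lim Y_i$. This is nonempty since the $Y_i$ are connected, and it is $(n-1)$-connected by the Milnor sequence.

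For (4), recall that a weakly compact cardinal has the tree property: every tree of height $\Omega$ with small levels has a branch of length $\Omega$ \cite[Chapter 9]{Jec03}. Represent $\iota_1\E\to\iota_1\ho_n\E$ by a categorical fibration $W\to W'$ which is minimal as an inner fibration \cite[Proposition 2.3.3.8]{Lur09}. It is conservative, so for a simplicial set $S$ over $W'$, the simplicial set of lifts of $S$ is a Kan complex representing $\Lift(S)$. On spaces of objects and on mapping spaces, $W\to W'$ has connected homotopy fibers, whose homotopy groups are homotopy groups of spaces of $n$-morphisms of $\E$. Hence $\Lift(S)$ is essentially small when $S$ is small. By minimality, the lifts of an $m$-simplex with given boundary inject into $\pi_0$ of a fiber of $\Lift(\Delta^m)\to\Lift(\partial\Delta^m)$. By induction on skeleta, a small $S$ has only a small \emph{set} of lifts.

Now represent $\iota_1\D$ by a union of small simplicial sets $S_\alpha$ over $W'$, increasing in $\alpha<\Omega$. Consider a map $\partial\Delta^k\to\Lift(\iota_1\D)$ with $0\leq k\leq n+1$. Let $T_\alpha$ be the set of extensions of the composite $\partial\Delta^k\to\Lift(S_\alpha)$ to $\Delta^k$. This set is nonempty by (2), and it is small since it consists of lifts of $S_\alpha\times\Delta^k$. Under restriction, the $T_\alpha$ are the levels of a tree. A branch of length $\Omega$ gives an extension $\Delta^k\to\Lift(\iota_1\D)$. Thus $\Lift(\D)\simeq\Lift(\iota_1\D)$ is $n$-connected.
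\end{proof}

\section{Rigidity and Quillen cohomology}\label{s:rigidity}
Theorem \ref{t:main}(1) shows that $\ho_n$ is fully faithful on the homotopy category of countable $(\infty,n)$-categories with finite gluing. Two of these are therefore equivalent as soon as their homotopy $n$-categories are. In the presentable case, we still need to see that equivalences are accessible. By Lemma \ref{l:gluing} and Example \ref{e:topoi} below, the next result contains Theorem \ref{t:rigid-intro}.

\begin{thm}\label{t:rigid}
Let $\D$ and $\E$ be presentable $(\infty,n)$-categories which have cylinders and exact cocones. Then every equivalence $\varphi\colon\ho_n\D\to\ho_n\E$ has an $n$-connected space of lifts, and each lift is an equivalence. In particular, $\tau_{\leq n}\Aut(\D)\simeq\Aut(\ho_n\D)$.
\end{thm}
\begin{proof}
An exact triangle of $\D$ is exact in $\rh\D$, so its image under the equivalence $\rh\D\simeq\rh\E$ is exact in $\rh\E$. By Lemma \ref{l:exact}(4), $\varphi$ is $\Omega$-admissible. The same holds for its inverse $\psi$, and for the identities of $\ho_n\D$ and $\ho_n\E$. For small full subcategories $A\subseteq\iota_1\D$ and $B\subseteq\iota_1\E$, let $\Phi_A$ and $\Psi_B$ be canonical lifts of $\varphi$ and $\psi$.

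We claim that if $B$ contains the image of $\Phi_A$, then $\Psi_B\Phi_A$ is equivalent to the inclusion of $A$. Choose $A'\supseteq A$ as in Proposition \ref{p:key}(3) for the identity of $\ho_n\D$, and choose $B'\supseteq B$ containing the image of $\Phi_{A'}$. Both $\Psi_{B'}\Phi_{A'}$ and the inclusion are lifts of the identity over $A'$, so their restrictions to $A$ are equivalent. As canonical lifts are preserved by restriction, this proves the claim.

By symmetry, $\Phi_{A''}\Psi_B$ is equivalent to the inclusion of $B$ for $A''$ large enough. The two-out-of-six property, applied to mapping spaces, shows that every $\Phi_A$ is fully faithful. Now let $X$ be a small colimit cone in $\iota_1\D$ and let $e\in\E$. Take $A$ containing the values of $X$ and an object whose image under $\varphi$ is equivalent to $e$. Since $\Phi_A$ is fully faithful, $\Map(-,e)$ sends $\Phi_AX$ to a limit cone. The canonical lift over $X$ is thus a colimit cone, and $\varphi$ is accessible.

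By Proposition \ref{p:accessible}, the space of lifts of $\varphi$ is $n$-connected, and likewise for $\psi$ and the two identities. If $\Phi$ and $\Psi$ lift $\varphi$ and $\psi$, then $\Psi\Phi$ and $\Phi\Psi$ lift the identities, so they are equivalent to identity functors. The last assertion follows because $\Aut(\ho_n\D)$ is $n$-truncated.
\end{proof}

\begin{rem}
For $n=2$, it suffices in Theorem \ref{t:rigid-intro} that $\D$ and $\E$ are presentable and that one of them admits gluing. Indeed, cylinders and lax colimits are automatic, and the argument of Lemma \ref{l:exact}(4) shows that condition (1) of Definition \ref{d:gluing} can be checked in the homotopy $2$-category.
\end{rem}

\begin{warning}
Exact cocones cannot be omitted from Theorem \ref{t:rigid}. A presentable $\infty$-category is a presentable $(\infty,n)$-category with cylinders, given by $[m]\otimes x=x$. For any $n$, the $E$-local spectra at positive height and a sufficiently large prime have the same homotopy $n$-category as an algebraic $\infty$-category to which they are not equivalent \cite{Pst21}.
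\end{warning}

\subsection{Examples}\label{s:examples}
\begin{example}
For $n=2$, cylinders are lax colimits of constant diagrams. Hence every $(\infty,2)$-category with small lax colimits that satisfies condition (1) of Definition \ref{d:gluing} admits gluing. This includes the lax semiadditive $(\infty,2)$-categories of \cite{CDW24}, such as $\mathrm{Pr}^{\mathrm L}$. It also includes $\Cat^{\mathrm{perf}}$, the $(\infty,2)$-category of small idempotent complete stable $\infty$-categories, and the $(\infty,2)$-category of modules over any algebra in $\Cat^{\mathrm{perf}}$. These last two examples are presentable.
\end{example}

\begin{example}
Smooth and proper dg categories over a field $k$, with the $k$-linear exact functors between their categories of perfect modules, form an $(\infty,2)$-category. It admits finite gluing, since smoothness and properness are preserved by gluing along perfect bimodules \cite{Orl16}. Such dg categories are homotopically of finite presentation \cite{TV07}, so this $(\infty,2)$-category is countable when $k$ is. In that case, every pseudofunctor from its homotopy $2$-category to any $\rh\E$ lifts, uniquely up to homotopy.
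\end{example}

\begin{example}
Let $\kappa$ now be any small regular cardinal. A $\kappa$-compactly generated $(\infty,n)$-category in the sense of Aoki \cite{Aok25}, following Stefanich, is an object of
$$n\mathrm{Pr}^\kappa=\mathrm{Mod}_{(n-1)\mathrm{Pr}^\kappa}(\mathrm{Pr}^\kappa).$$
It is a $\mathrm{Pr}^\kappa$-module by restriction of scalars, so it is presentable and satisfies conditions (1) and (2) of Definition \ref{d:gluing}. Its $k$-fold mapping categories, for $k\geq 1$, consist of the $\kappa$-compact objects in objects of $(n-k)\mathrm{Pr}^\kappa$. For $k\leq n-2$ these are closed under tensors with $[m]$. Thus it admits gluing.
\end{example}

\begin{example}\label{e:topoi}
A diagram of small $\infty$-categories indexed by a small poset $P$ has an exact cocone. Its vertex is the lax colimit, which is the total space of the Cartesian fibration over $P^{\op}$ classified by the diagram \cite{GHN17}. Since $P$ is a poset, \eqref{e:exact} is then the universal property of Cartesian edges.

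In general, a triangle is exact if and only if it induces an equivalence of comma objects $(\id_y\downarrow f)\to(j\downarrow i)$, whenever these exist. In an $(\infty,2)$-category of presheaves of $\infty$-categories, lax colimits and comma objects are computed pointwise, so there are exact cocones. An $(\infty,2)$-topos is an accessible localization of such a presheaf category whose reflection preserves comma objects \cite[Theorem 1]{AM24}. Applying the reflection, we see that every $(\infty,2)$-topos has exact cocones.
\end{example}

\subsection{Applications}
For an $\mathbb E_2$-ring $R$, let $\Cat_R^{\mathrm{perf}}$ be the $(\infty,2)$-category of right modules in $\Cat^{\mathrm{perf}}$ over the monoidal $\infty$-category $\Perf(R)$.

\begin{cor}\label{c:rings}
Two $\mathbb E_2$-rings $R$ and $S$ are equivalent if and only if there is an equivalence of bicategories $\rh\Cat_R^{\mathrm{perf}}\simeq\rh\Cat_S^{\mathrm{perf}}$ that carries $\Perf(R)$ to $\Perf(S)$.
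\end{cor}
\begin{proof}
Lift the equivalence using Theorem \ref{t:rigid}. On endomorphisms of the given objects, the lift is a monoidal equivalence $\Perf(R)\simeq\Perf(S)$. After passing to Ind-objects, this comes from an equivalence of $\mathbb E_2$-rings \cite[Proposition 7.1.2.6]{Lur17}. The converse is clear.
\end{proof}

Finally, we return to the groups in which the obstructions to \eqref{d:lift} live. A local system of abelian groups $M$ on $\D$ has a parametrized Eilenberg--MacLane spectrum $\rH M$, and for $\C$ over $\D$ one defines
$$\rH^a_{\mathcal Q}(\C;M)=\pi_0\Map_{/\D}\big(\C,\Omega^\infty\Sigma^a\rH M\big).$$
The $(\infty,n)$-category $\Omega^\infty\Sigma^a\rH M$ arises from $\D$ by replacing each space of $n$-morphisms with a fibration over it, whose fibers are Eilenberg--MacLane spaces in degree $a$ \cite[\S 5]{HNP20}.

\begin{cor}\label{c:quillen}
Let $M$ be a local system of abelian groups on an $(\infty,n)$-category $\D$, and let $a\geq 1$.
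\begin{enumerate}
\item If $\D$ admits gluing, then $\rH^a_{\mathcal Q}(\D;M)\to\rH^a_{\mathcal Q}(\C;M)$ is zero for every small $\C$ over $\D$.
\item If $\D$ admits finite gluing and $\iota_1\D$ is countable, then $\rH^a_{\mathcal Q}(\D;M)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (2), put $\C=\D$. Let $\E=\Omega^\infty\Sigma^a\rH M$. Since $a\geq 1$, the projection $\E\to\D$ is an equivalence on homotopy $n$-categories. There is a fiber sequence
$$\Map_{/\D}(\C,\E)\lrar\Map_{/\ho_n\D}(\C,\E)\lrar\Map_{/\ho_n\D}(\C,\D),$$
and the zero section splits the second map. The first map therefore has trivial kernel on $\pi_0$. Any section of $\E\to\D$ is a lift of $\D\to\ho_n\D\simeq\ho_n\E$, and so is the zero section. By Theorem \ref{t:main}, their restrictions to $\C$ lie in the same component of the middle term.
\end{proof}

\end{document}
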